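\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\ou}{\overline{u}}
\newcommand{\om}{\overline{m}}
\newcommand{\oM}{\overline{M}}
\newcommand{\out}{^{\rm out}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Emergence of singularities from smooth data\\
in a finite-horizon mean field game with monotone coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
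\maketitle

\begin{abstract}
\noindent
The forward-backward parabolic system
\[
 \left\{\begin{array}{l}
 -u_t-\Delta u+H(\na u)=m^\alpha,\\[1mm]
 m_t-\Delta m-\na\cdot\big(m\,DH(\na u)\big)=0,
 \end{array}\right. \qquad\qquad(\star)
\]
is considered on the $d$-dimensional torus, with prescribed initial values for $m$ and terminal values for $u$.
It is shown that for each $\alpha>0$ and all sufficiently large $d$ there is a smooth uniformly convex Hamiltonian $H$
of quadratic growth such that, on every sufficiently short time interval, some $C^\infty$ data with positive initial density
admit no classical solution. Moreover, along a line segment of smooth data the densities of classical solutions become unbounded.

This disproves the conjecture that the time-dependent problem with increasing power coupling is classically solvable
irrespective of exponent and dimension. Upon increasing $d$, the Hessian of $H$ can be taken arbitrarily close to the identity,
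whereas for $H(p)=\frac12|p|^2$ solutions are known to be smooth for all $\alpha$ and $d$.
\end{abstract}

\section{Introduction}
Mean field games describe Nash equilibria in large populations of indistinguishable agents (\cite{LL}, \cite{HMC}).
If the agents are subject to independent Brownian noise and pay a running cost which increases with the local population density,
then in the prototypical finite-horizon setting the value function $u$ and the density $m$ satisfy
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 -u_t-\Delta u+H(\na u)=m^\alpha, & x\in\T^d,\ t\in(0,T),\\[1mm]
 m_t-\Delta m-\na\cdot\big(m\,DH(\na u)\big)=0,\qquad & x\in\T^d,\ t\in(0,T),\\[1mm]
 u(x,T)=u_T(x),\quad m(x,0)=m_0(x), & x\in\T^d.
 \end{array}\right.
\end{equation}
Here $\T^d=\R^d/\mathbb{Z}^d$, $\alpha>0$, $H$ is convex, and $m_0$ is a probability density.

The monotonicity of the coupling implies uniqueness (\cite{LL}), and weak solutions exist without restrictions on $\alpha$
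(\cite{Por}, \cite{CGPT}). Classical solutions are known to exist if $T$ is small in dependence on the data (\cite{CGM}).
For $H(p)=\frac12|p|^2$ they exist for all $\alpha$, $d$ and $T$, thanks to the Hopf--Cole transformation (\cite{CLLP}).
For other Hamiltonians of comparable growth, the available results for large data require $\alpha$ to be small when $d$ is large
(\cite{GPS1}, \cite{GPS2}, \cite{CG}). In the case of quadratic growth and $d\ge3$, the condition obtained by Cirant and Goffi
is $\alpha<\frac{2}{d-2}$ (\cite[Theorem 1.4]{CG}).

Since agents in (\ref{0}) avoid crowded regions, such restrictions have been suspected to be technical.
In \cite{CG} it is conjectured that no bound on $\alpha$ is needed in any dimension, and for Hamiltonians of quadratic growth
this is listed as expected, but open, in the recent survey \cite[Section 3.2]{Gof}.
The nonexistence results in \cite{CGh} concern the opposite situation of decreasing couplings, which reward aggregation.

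\medskip\noindent
{\bf Main results.}\quad
The purpose of this paper is to show that the conjecture is false. No spatial heterogeneity, forcing or irregularity
of the data is needed for this, and the time horizon may be arbitrarily short.

\begin{theo}\label{theo1}
Let $\alpha>0$ and $\eta\in(0,\frac12]$. Then there exists $d_0=d_0(\alpha,\eta)$ such that for each $d\ge d_0$ one can find
$T_0>0$ and $H\in C^\infty(\R^d)$, with $H(0)=0$, $DH(0)=0$ and
\begin{equation}\label{pinch}
 (1-\eta)I\le D^2H(p)\le(1+\eta)I\qquad\mbox{for all }p\in\R^d,
\end{equation}
having the following property. For every $T\in(0,T_0)$ there are
\begin{equation}\label{data}
 u_T\in C^\infty(\T^d)\quad\mbox{and}\quad m_0\in C^\infty(\T^d)\quad\mbox{with}\quad m_0>0\quad\mbox{and}\quad\int_{\T^d}m_0=1
\end{equation}
for which (\ref{0}) has no classical solution.
\end{theo}

\noindent{\bf Remark.}\quad
i) The Hamiltonian and the coupling satisfy all structural hypotheses of \cite[Theorem 1.4]{CG}.
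Only the smallness condition on $\alpha$ is violated.

ii) By the result of \cite{CLLP}, the theorem fails for $\eta=0$. It is consistent with \cite{CGM} because the data depend on $T$.

iii) The proof gives no explicit value for $d_0$. It does not decide the question in low dimensions,
or for the isotropic Hamiltonians $|p|^\gamma$ with $\gamma\ne2$.

\medskip
Our second result identifies the obstruction as a loss of boundedness of the density.

\begin{theo}\label{theo2}
Let $H$, $T$, $u_T$ and $m_0$ be as in Theorem \ref{theo1}. Then there exists $s_\star\in(0,1]$ such that for each $s\in[0,s_\star)$
the problem (\ref{0}) with data $su_T$ and $1-s+sm_0$ has a unique classical solution $(u_s,m_s)$, and
\[
 \|m_s\|_{L^\infty(\T^d\times(0,T))}\to\infty\qquad\mbox{as }s\nearrow s_\star.
\]
\end{theo}

\noindent{\bf Main ideas.}\quad
We shall force a solution with smooth data to approach a singular profile under parabolic rescaling about the interior point $(0,\frac T2)$.
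The profile $(u_*,m_*)$, with $m_*$ comparable to $|x|^{-2/\alpha}$, is prepared in Section \ref{sect3}.
It is time-independent, and it comes from a singularly perturbed ODE system whose limit as $d\to\infty$ is explicitly solvable.
The remaining error is absorbed into $H$. Fitting the nonlinearity to a candidate solution is a device
familiar from the calculus of variations (\cite{SY}, \cite{MS}).

Being singular at all times, this profile by itself says nothing about smooth data.
The core of the paper is Section \ref{sect4}, where we show that the rescaling map, restricted to smooth solutions,
has a compact derivative at $(u_*,m_*)$ in the topology given by the duality identity of Lasry and Lions (Lemma \ref{lem_diff}).
This requires excluding concentration of energy, in the spirit of Simon's analysis of cylindrical tangent cones (\cite{Sim}; cf.\ also \cite{Sze}).
Consequently only finitely many directions can prevent convergence to the profile. The topology is so weak that all of these
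can be reached from smooth data (Section \ref{sect5}), and they can then be suppressed by a topological argument
of a kind used in blow-up constructions (\cite{MZ}).

\section{Preliminaries}\label{sect2}
Throughout, $\alpha>0$ is fixed and $\kappa:=\frac1\alpha$. We write $r=|x|$ and $B_s=\{r<s\}$.
We fix a smooth nonincreasing function $\chi$ of $r$ which equals $1$ on $B_1$ and has compact support in $B_2$.
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants.
In this section we assume that
\begin{equation}\label{H}
 H\in C^\infty(\R^d),\qquad H(0)=0,\qquad DH(0)=0,\qquad \tfrac12I\le D^2H\le\tfrac32I,
\end{equation}
so that $\frac14|p|^2\le H(p)\le|p|^2$, and we abbreviate
\[
 \cP_H(u,m):=\Big(-u_t-\Delta u+H(\na u)-m^\alpha\,,\ m_t-\Delta m-\na\cdot(m\,DH(\na u))\Big).
\]

\begin{defi}
A classical solution of (\ref{0}) is a pair $(u,m)\in(C^{2,1}(\T^d\times[0,T]))^2$ with $m\ge0$ which satisfies (\ref{0}) pointwise.
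\end{defi}

For data as in (\ref{data}), such a solution has $m>0$ by the maximum principle, and it is smooth by Schauder theory.
Our basic tool is the following form of the duality computation from \cite{LL}.

\begin{lem}\label{lem_id}
i) Let $(u,m)$ and $(\ou,\om)$ be smooth, with $m>0$, $\om>0$, $\cP_H(u,m)=0$ and $\cP_H(\ou,\om)=(R_1,R_2)$. Put
$v:=u-\ou$, $\mu:=m-\om$, $\oM:=\frac12(m+\om)$ and
\[
 g:=m^\alpha-\om^\alpha-H(\na u)+H(\na\ou),\qquad Y:=m\,DH(\na u)-\om\,DH(\na\ou).
\]
Then $-v_t-\Delta v=g-R_1$ and $\mu_t-\Delta\mu=\na\cdot Y-R_2$, and
\begin{align}
 \mu g+Y\cdot\na v&=(m^\alpha-\om^\alpha)\mu+\int_0^1\big(sm+(1-s)\om\big)D^2H(\na\ou+s\na v)\na v\cdot\na v\,ds\nonumber\\
 &\asymp \oM^{\alpha-1}\mu^2+\oM|\na v|^2.\label{dens}
\end{align}
ii) If smooth functions satisfy $-v_t-\Delta v=g$ and $\mu_t-\Delta\mu=\na\cdot Y$, then for each smooth compactly supported $\zeta$,
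\begin{equation}\label{id}
 \iint\zeta\,(\mu g+Y\cdot\na v)=\iint v\mu(\zeta_t+\Delta\zeta)+2\iint\mu\na v\cdot\na\zeta-\iint vY\cdot\na\zeta.
\end{equation}
\end{lem}
\begin{proof}
Part i) follows from Taylor's formula and the elementary relation $|m^\theta-\om^\theta|\asymp\oM^{\theta-1}|\mu|$, valid for each $\theta>0$.
For ii), multiply $(v\mu)_t=v\Delta\mu-\mu\Delta v-\mu g+v\na\cdot Y$ by $\zeta$ and integrate by parts.
\end{proof}

In particular, classical solvability is stable under small changes of the data.

\begin{lem}\label{lem_open}
For data as in (\ref{data}), the problem (\ref{0}) has at most one classical solution. The set of those data for which it has one
is relatively open in $(C^3(\T^d))^2$, and on this set the solution depends continuously on the data in $(C^{2,1}(\T^d\times[0,T]))^2$.
\end{lem}
\begin{proof}
For two solutions we have $\frac{d}{dt}\int v\mu=-\int(\mu g+Y\cdot\na v)$, and $\int v\mu$ vanishes at $t=0$ and $t=T$.
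By (\ref{dens}), $\mu=0$ and $\na v=0$, and hence $v=0$.

Next consider $(u,m)\mapsto(\cP_H(u,m),u(\cdot,T),m(\cdot,0))$. For $\theta\in(0,1)$, this is a $C^1$ map from
$(C^{2+\theta,1+\theta/2})^2\cap\{m>0\}$ to $(C^{\theta,\theta/2})^2\times(C^{2+\theta})^2$. With $A=D^2H(\na u)$, its derivative is a compact
perturbation of the triangular isomorphism
\[
 (\vp,\nu)\mapsto\big(-\vp_t-\Delta\vp,\ \nu_t-\Delta\nu-mA:D^2\vp,\ \vp(\cdot,T),\ \nu(\cdot,0)\big).
\]
By the same computation as above, elements of its kernel satisfy $\iint(\alpha m^{\alpha-1}\nu^2+mA\na\vp\cdot\na\vp)=0$ and therefore vanish.
The derivative is thus invertible, and the inverse function theorem applies.
\end{proof}

\section{A homogeneous profile}\label{sect3}
In this section we let $d=2n$ and $\eps:=\frac1n$. For $x=(x',x'')\in\R^n\times\R^n$ we put $z:=(|x'|^2-|x''|^2)/r^2$.
Given $\beta\in(0,1)$, we look for a small function $h$ on $[-1,1]$ such that
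\begin{equation}\label{ansatz}
 u_*=-2\kappa\log r+U(z),\qquad m_*=\big(4n\,e^{G(z)}r^{-2}\big)^\kappa
\end{equation}
solves $\cP_{H_\infty}(u_*,m_*)=0$ for $x\neq0$, where
\begin{equation}\label{Hinf}
 H_\infty(p):=\tfrac12|p|^2\big(1+\beta\psi+h(\psi)\big),\qquad\psi=\frac{|p'|^2-|p''|^2}{|p|^2}.
\end{equation}
To this end we introduce the following smooth functions of $(z,W,f,k)\in[-1,1]\times\R^3$:
\begin{align*}
 &s_1:=-\kappa+(1-z)W, && s_2:=-\kappa-(1+z)W,\\
 &E_0:=(1+z)s_1^2+(1-z)s_2^2=2\kappa^2+2(1-z^2)W^2, && \psi(z,W):=\frac{(1+z)s_1^2-(1-z)s_2^2}{E_0},\\
 &a_1:=1+\beta+f+(1-\psi)k, && a_2:=1-\beta+f-(1+\psi)k,\\
 &N:=\tfrac12\big((1+z)a_1s_1+(1-z)a_2s_2\big)-\kappa, && P:=\tfrac12(a_1s_1-a_2s_2),
\end{align*}
and $E:=E_0(1+\beta\psi+f)$. The functions $E$, $N$ and $P$ are affine in $(f,k)$. We consider the system
\begin{align}
 \eps(1-z^2)W'&=zW+\kappa-e^G+\eps\big(\tfrac14E-\kappa\big),\label{a}\\
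 \eps(1-z^2)J'&=zJ-N+\eps\big((1+\kappa)N-(1-z^2)J(J-P)\big),\label{b}\\
 \kappa G'&=J-P,\label{c}
\end{align}
together with the relations
\begin{equation}\label{fk}
 f=h(\psi(z,W)),\qquad k=h'(\psi(z,W)).
\end{equation}

\begin{lem}\label{lem_red}
Let $n\ge2$ and $h\in C^\infty([-1,1])$, and let $W,J,G\in C^0([-1,1])\cap C^1((-1,1))$ solve (\ref{a})--(\ref{fk}).
Then with $U'=W$, the pair in (\ref{ansatz}) is a smooth solution of $\cP_{H_\infty}(u_*,m_*)=0$ in $\R^d\setminus\{0\}$.
\end{lem}
\begin{proof}
For functions $A$ and $B$ of $z$ let $V[A,B]:=2r^{-2}\big((A+(1-z)B)x',\,(A-(1+z)B)x''\big)$. Direct differentiation gives
\[
 \tfrac14r^{2+2s}\,\na\cdot\big(r^{-2s}V[A,B]\big)=n(A-zB)+(1-z^2)B'-(1+s)A\qquad\mbox{for }s\in\R,
\]
as well as
\[
 \na u_*=V[-\kappa,W],\qquad H_\infty(\na u_*)=r^{-2}E,\qquad\na\log m_*+DH_\infty(\na u_*)=V[N,\kappa G'+P].
\]
Taking $s=0$ and $s=\kappa$, we see that the two equations hold where $|z|<1$.
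The set $\{|z|=1\}$ has codimension $n\ge2$, and $u_*$ and $m_*$ belong to $C^1(\R^d\setminus\{0\})$.
Hence the equations hold weakly in $\R^d\setminus\{0\}$. Since $|\na u_*|\ge2\kappa/r>0$, elliptic regularity yields smoothness.
\end{proof}

When $\eps=f=k=0$, the system reads $e^G=\kappa+zW$, $zJ=N$ and $\kappa G'=J-P$. Since then $N-zP=\beta W-2\kappa-zW$,
for $z\ne0$ it reduces to the scalar equation
\begin{equation}\label{lim}
 \kappa zG'=\beta W-\kappa-e^G,\qquad W=\frac{e^G-\kappa}{z}.
\end{equation}
This has a global solution which is smooth, though not analytic, at $z=0$.

\begin{lem}\label{lem_lim}
For $\eps=f=k=0$, the system (\ref{a})--(\ref{c}) has a solution $(W_0,J_0,G_0)\in(C^\infty([-1,1]))^3$. There is $a\in(0,\frac17)$ such that
along this solution, with $\psi_0(z):=\psi(z,W_0(z))$, we have
\begin{equation}\label{pos}
 \psi_0'>0,\qquad P_k>0\qquad\mbox{and}\qquad N_k-zP_k>0\qquad\mbox{in }[-7a,7a].
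\end{equation}
\end{lem}
\begin{proof}
Let $y(\zeta):=1-2\zeta$ for $\zeta\le0$ and $y(\zeta):=1-2\zeta+3\zeta e^{-1/\zeta}$ for $\zeta>0$.
Then $y\in C^\infty(\R)$ and $\zeta^2y'=(1+\zeta)y+\zeta-1$. Moreover $y>0$, because $s-2+3e^{-s}\ge\log3-1>0$ for all $s>0$.
It follows that $e^{G_0(z)}:=\kappa/y(z/\beta)$ solves (\ref{lim}). The functions $W_0:=(e^{G_0}-\kappa)/z$ and $J_0:=\kappa G_0'+P$ are smooth.

At $z=0$ we have $W_0=2\kappa/\beta>\kappa$ and $\kappa W_0'=W_0^2$, so that $s_1>0>s_2$. At this point, therefore,
\[
 P_k=-\frac{2\kappa s_1s_2}{E_0}>0,\qquad N_k-zP_k=\frac{(1-\psi)s_1-(1+\psi)s_2}{2}>0
\]
and
\[
 \frac12\Big(\log\frac{1+\psi_0}{1-\psi_0}\Big)'=1+\frac{W_0'-W_0}{W_0-\kappa}-\frac{W_0'+W_0}{W_0+\kappa}=1.
\]
Now (\ref{pos}) follows by continuity.
\end{proof}

For $\vartheta>0$ let
\[
 \cB:=\big\{h\in C^2([-1,1])\ \big|\ {\rm supp}\,h\subset\psi_0([-4a,4a]),\ \|h\|_{C^2}\le\vartheta\big\}.
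\]
Since $\psi_0$ need not be injective on $[-1,1]$, a function $h\in\cB$ may also affect the equations far from $z=0$.
The next lemma provides solutions away from $z=0$ on which this effect is asymptotically invisible in $\{a\le|z|\le5a\}$.

\begin{lem}\label{lem_out}
There is $\vartheta\in(0,\beta]$ such that for all small $\eps$ and all $h\in\cB$, the system (\ref{a})--(\ref{c}), with $f=k=0$ for $|z|\le5a$
and with (\ref{fk}) for $|z|\ge5a$, has a solution $(W\out,J\out,G\out)$ which is continuous on $\{a\le|z|\le1\}$ and of class $C^1$ for $|z|<1$.
For each $j\in\mathbb{N}$, as an element of $C^j(\{a\le|z|\le5a\})$ this solution depends continuously on $h$ and converges to $(W_0,J_0,G_0)$
as $\eps\to0$, uniformly with respect to $h\in\cB$.
\end{lem}
\begin{proof}
We treat $[a,1]$; the other interval is handled in the same way after a reflection. Fix $c_1>0$ such that
$\psi(z,W)\notin\psi_0([-4a,4a])$ whenever $5a\le z\le7a$ and $|W-W_0(z)|\le c_1$. We work within uniform distance $c_1$ of $(W_0,J_0,G_0)$,
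so that in fact $f=k=0$ on $[a,7a]$. For $w\in C^0([a,1])$ let
\[
 (\mathcal{I}w)(z):=(1-z^2)^{-\frac n2}\int_z^1ns(1-s^2)^{\frac n2-1}w(s)\,ds=\int_0^1w\Big(\sqrt{1-(1-z^2)\tau^{2\eps}}\Big)d\tau.
\]
Then $y=\mathcal{I}w$ is continuous on $[a,1]$ and solves $\eps(1-z^2)y'=z(y-w)$. The operator $\mathcal{I}$ is positive, and
$\mathcal{I}w\to w$ uniformly as $\eps\to0$. We seek a fixed point of $(W,J,G)\mapsto(\widehat W,\widehat J,\widehat G)$, where
\begin{gather*}
 \widehat W:=\mathcal{I}\Big[\frac{e^G-\kappa-\eps(\frac14E-\kappa)}{z}\Big],\qquad
 \widehat J:=\mathcal{I}\Big[\frac{N-\eps((1+\kappa)N-(1-z^2)J(J-P))}{z}\Big],\\
 \widehat G(z):=G_0(a)+\alpha\int_a^z(J-P).
\end{gather*}
Let $\|w\|:=\sup e^{-\Lambda z}|w|$. For fixed $\Lambda$ and small $\eps$ we have $\|\mathcal{I}w\|\le2\|w\|$. Denoting differences by $[\,\cdot\,]$,
we thus find $L\ge1$, independent of $\Lambda$, $\eps$ and $h$, such that
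\begin{gather*}
 \|[\widehat W]\|\le L\big(\|[G]\|+\eps\|[W]\|\big),\qquad\|[\widehat J]\|\le L\big(\|[W]\|+\eps\|[J]\|\big),\\
 \|[\widehat G]\|\le\frac L\Lambda\big(\|[W]\|+\|[J]\|\big).
\end{gather*}
With $\Lambda:=40L^3$ and small $\eps$, the map is a $\frac12$-contraction in the norm $\max\{\|G\|,\frac{\|W\|}{4L},\frac{\|J\|}{16L^2}\}$.
It moves $(W_0,J_0,G_0)$ by $o(1)+O(\vartheta)$. For small $\vartheta$ and $\eps$ it therefore has a fixed point within uniform distance $c_1$
of this triple. The fixed point is continuous in $h$ in the uniform norm, and by the equations also in $C^j([a,5a])$.

We claim that all derivatives are bounded on compact subsets of $[a,7a)$, uniformly in $\eps$ and $h$. Suppose this holds up to order $j-1$.
Then $G^{(j)}$ is bounded by (\ref{c}). Differentiating (\ref{a}) $j-1$ times and $j$ times, we obtain
\[
 W^{(j)}=O(\eps^{-1})\qquad\mbox{and}\qquad\eps(1-z^2)(W^{(j)})'=(z+O(\eps))W^{(j)}+O(1).
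\]
Integration to the left from any $z_1<7a$ gives $|W^{(j)}(z)|\lesssim1+\eps^{-1}e^{-a(z_1-z)/(2\eps)}$.
The same argument, applied to (\ref{b}), then bounds $J^{(j)}$, and the claim follows.

Any subsequential limit on $[a,5a]$ as $\eps\to0$ solves (\ref{lim}) with $G(a)=G_0(a)$. It therefore equals $(W_0,J_0,G_0)$.
\end{proof}

Near $z=0$ we reverse the roles of the unknowns: we prescribe $W$ and solve for $h$. Fix a nonnegative $b_2\in C_0^\infty((-1,0))$ with $b_2\not\equiv0$,
and $\chi_1\in C_0^\infty((-2a,2a))$ with $\chi_1=1$ near $[-a,a]$. A function $b_1\in C_0^\infty((-a,a))$ and a small number $\lambda_0>0$
will be chosen below. For $(h,\lambda,\sigma)\in\cB\times[-\lambda_0,\lambda_0]\times[-1,1]$ and $|z|\le5a$ we set
\begin{equation}\label{W}
 W:=\chi_1W_0+(1-\chi_1)W\out+\lambda b_1+\sigma\eps^5b_2\Big(\frac{z-3a}{\eps}\Big),\qquad\theta(z):=\psi(z,W(z)).
\end{equation}
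Then $W\to W_0+\lambda b_1$ in $C^4$ as $\eps\to0$. For small $\lambda_0$ and $\eps$, the quantities $\theta'$, $P_k$, $N_k-zP_k$ and $\kappa+zW$
thus have positive lower bounds.

We regard $f=f(z)$ as an unknown and put $k=f'/\theta'$. Equation (\ref{a}) then defines $G$ through
\[
 e^G=F:=\kappa+zW-\eps(1-z^2)W'+\eps(\tfrac14E-\kappa).
\]
Equation (\ref{c}) becomes $J=\kappa F'/F+P$, which is affine in $k$ with coefficient $P_k+O(\eps)$ as long as $f$ stays bounded.
Solving it for $k$ and inserting the result into (\ref{b}), we see that (\ref{a})--(\ref{c}) is equivalent to a system
\begin{equation}\label{in}
 f'=\theta'\,\Psi,\qquad\eps J'=\Phi.
\end{equation}
Here $\Psi$ and $\Phi$ are smooth functions of $(\eps,z,W,W',\eps W'',f,J)$, defined on bounded sets of $(f,J)$ for small $\eps$.
When their first argument is zero, they are given by
\begin{equation}\label{PsiPhi}
 \Psi=\frac{1}{P_k}\Big(J-P|_{k=0}-\kappa\,\frac{W+zW'-(1-z^2)\,\eps W''}{\kappa+zW}\Big),\qquad\Phi=\frac{zJ-N|_{k=\Psi}}{1-z^2}.
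\end{equation}
These expressions are affine in $(f,J)$, and
\[
 \partial_J\Phi=-\omega,\qquad\omega:=\frac{N_k-zP_k}{(1-z^2)P_k}>0.
\]
On any interval on which $W=W\out$, the pair $(0,J\out)$ solves (\ref{in}).
We start from this solution on the left, and we shall use $\lambda$ and $\sigma$ to return to it at $z=3a$.

\begin{lem}\label{lem_slow}
Let $\chi_2\in C^\infty(\R)$ equal $1$ on $(-\infty,3a]$ and $0$ on $[\frac72a,\infty)$. One can choose $b_1$ and $\lambda_0$ such that for all small $\eps$
the following holds. The solution $(f,J)$ of (\ref{in}) which equals $(0,J\out)$ on $[-5a,-2a]$ exists on $[-5a,5a]$. It is bounded in $C^3\times C^2$,
uniformly in all parameters. The function $\widehat h:=(\chi_2f)\circ\theta^{-1}$, extended by zero, belongs to $\cB$, and
\begin{equation}\label{sign1}
 \lambda f(3a)>0\qquad\mbox{if }|\lambda|=\lambda_0.
\end{equation}
\end{lem}
\begin{proof}
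As long as $|f|+|J|$ stays below a given large number, and $\eps$ is small in dependence on this number, (\ref{PsiPhi}) shows that
\[
 |f'|\lesssim1+|f|+|J|\qquad\mbox{and}\qquad|\eps J'+\omega J|\lesssim1+|f|,
\]
with constants independent of that number. Hence $|J(z)|\lesssim1+\sup_{[-5a,z]}|f|$, and Gronwall's lemma gives existence and boundedness.
For $j=1,2$, differentiation successively yields $\eps(J^{(j)})'=-(\omega+o(1))J^{(j)}+O(1)$, with initial values that are bounded by Lemma \ref{lem_out}.
This proves the bounds in $C^3\times C^2$.

In the limit $\eps\to0$ we have $\Phi=0$, that is, $zJ=N$. Therefore $f\to f_\lambda$ in $C^2$, uniformly in the parameters, where $f_\lambda(-2a)=0$ and
\[
 \frac{N_k-zP_k}{\theta'}\,f_\lambda'+(N_f-zP_f)f_\lambda=\kappa z\frac{F'}{F}+F+\kappa-\beta W,\qquad W=W_0+\lambda b_1,\quad F=\kappa+zW.
\]
By (\ref{lim}), $f_0=0$. Differentiating in $\lambda$, we find a smooth positive function $\Upsilon$, independent of $b_1$, such that
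\begin{align*}
 \partial_\lambda f_\lambda(3a)\big|_{\lambda=0}
 &=\int\Upsilon\cdot\Big(\kappa z\,(ze^{-G_0}b_1)'+(z-\beta)b_1\Big)\\
 &=-\int b_1\cdot\Big(\kappa ze^{-G_0}(z\Upsilon)'+(\beta-z)\Upsilon\Big).
\end{align*}
The last bracket is positive at $z=0$. Taking $0\not\equiv b_1\le0$ supported near $0$, we make this derivative positive.
If $\lambda_0$ and then $\eps$ are small, (\ref{sign1}) follows. So does $\widehat h\in\cB$, because $\|f_\lambda\|_{C^2}\lesssim\lambda_0$
and $\theta([-2a,\frac72a])\subset\psi_0([-4a,4a])$.
\end{proof}

Once $f$ has returned to zero, the narrow bump in (\ref{W}) controls the remaining mismatch.

\begin{lem}\label{lem_fast}
For all small $\eps$, if $f(3a)=0$ and $|\sigma|=1$, then $\sigma\cdot(J-J\out)(3a)<0$.
\end{lem}
\begin{proof}
On $[2a,3a]$, the functions $W$ and $W\out$ differ only by the last term in (\ref{W}). This term is supported in $I_\eps:=(3a-\eps,3a)$,
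and it changes $W$ by $O(\eps^5)$ and each of $W'$ and $\eps W''$ by $O(\eps^4)$. Let $j:=J-J\out$.
Subtracting the equations for $(0,J\out)$ and using (\ref{PsiPhi}) and the mean value theorem, we obtain
\begin{align*}
 |f'|&\lesssim|f|+|j|+\eps^4\one_{I_\eps},\\
 \eps j'&=-(\omega+o(1))j+O(|f|)+\sigma\eps^4\Big\{\gamma\big(3a\,b_2'-(1-9a^2)b_2''\big)\Big(\frac{z-3a}{\eps}\Big)+o(1)\Big\}\one_{I_\eps}.
\end{align*}
Here $\omega$ is evaluated along $W_0$, and $\gamma$ is the value of $\kappa N_k/((1-z^2)P_ke^{G_0})$ at $3a$, which is positive by (\ref{pos}).

Let $\|w\|:=\sup_{[2a,3a]}e^{(z-3a)/\sqrt\eps}|w(z)|$. We integrate the first relation backward from $3a$,
and the second forward from $2a$, where $j$ is bounded. This gives
\[
 \|f\|\lesssim\sqrt\eps\,(\|f\|+\|j\|)+\eps^5\qquad\mbox{and}\qquad\|j\|\lesssim e^{-a/\sqrt\eps}+\|f\|+\eps^4.
\]
Hence $\|f\|\lesssim\eps^{9/2}$. With $\omega_0:=\omega(3a)$, variation of constants now shows that
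\begin{align*}
 \sigma\eps^{-4}j(3a)&=\gamma\int_{-1}^0e^{\omega_0s}\big(3a\,b_2'-(1-9a^2)b_2''\big)ds+o(1)\\
 &=-\gamma\big(3a\omega_0+(1-9a^2)\omega_0^2\big)\int_{-1}^0e^{\omega_0s}b_2\,ds+o(1),
\end{align*}
which is negative for small $\eps$.
\end{proof}

The two constructions can now be matched.

\begin{lem}\label{lem_prof}
Let $\beta\in(0,1)$. For all sufficiently large $n$ there is $h\in C^\infty([-1,1])$ with $\|h\|_{C^2}\le\beta$ such that
$\cP_{H_\infty}(u_*,m_*)=0$ has a smooth solution of the form (\ref{ansatz}) in $\R^{2n}\setminus\{0\}$.
\end{lem}
\begin{proof}
Let $\pi_1$ and $\pi_2$ be the nearest point projections onto $[-\lambda_0,\lambda_0]$ and $[-1,1]$. By Lemmata \ref{lem_out} and \ref{lem_slow},
\[
 (h,\lambda,\sigma)\mapsto\Big(\widehat h,\ \pi_1\big(\lambda-f(3a)\big),\ \pi_2\big(\sigma+(J-J\out)(3a)\big)\Big)
\]
is a continuous self-map of the closed convex set $\cB\times[-\lambda_0,\lambda_0]\times[-1,1]$. Its range is precompact, since $\widehat h$ is bounded in $C^3$.
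Schauder's theorem provides a fixed point.

At the fixed point, (\ref{sign1}) excludes $|\lambda|=\lambda_0$, so that $f(3a)=0$. Lemma \ref{lem_fast} then excludes $|\sigma|=1$, so that $J(3a)=J\out(3a)$.
By uniqueness in (\ref{in}), $(f,J)=(0,J\out)$ on $[3a,5a]$. Thus $\chi_2f=f$, the function $h=f\circ\theta^{-1}$ is smooth, and (\ref{fk}) holds on $[-5a,5a]$.
The inner and the outer solution coincide for $3a\le|z|\le5a$, and Lemma \ref{lem_red} applies.
\end{proof}

\section{Differentiability of the rescaling map}\label{sect4}
With $H_\infty$ as in Lemma \ref{lem_prof}, we define
\begin{equation}\label{Hdef}
 H(p):=\chi(2p)\cdot\tfrac12|p|^2+(1-\chi(2p))H_\infty(p).
\end{equation}
Then $H=H_\infty$ for $|p|\ge1$. Since $\psi=Sp\cdot p/|p|^2$ with a symmetric matrix $S$ of norm one, the operator norm of $D^2H-I$ is at most $C\beta$
with $C$ independent of the dimension. We fix $\beta$ so small that (\ref{pinch}), and hence (\ref{H}), holds.
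We then fix any $d=2n>2\kappa+4$ for which Lemma \ref{lem_prof} applies. From now on, constants may depend on $d$ and on the profile.

Let $q:=1+\kappa$, $B:=DH_\infty(\na u_*)$ and $A:=D^2H_\infty(\na u_*)$. After adding a constant to $u_*$, we have
\begin{equation}\label{prof}
 m_*^\alpha\asymp r^{-2},\qquad\frac{2\kappa}{r}\le|\na u_*|\lesssim\frac1r,\qquad\mbox{and}\qquad u_*\ge2+2\kappa\log2\ \mbox{ in }B_1.
\end{equation}
Since $d>2q$, the function $m_*^{1+\alpha}\asymp m_*r^{-2}$ is locally integrable, and Hardy's inequality holds in the form
\begin{equation}\label{hardy}
 \int_{B_1}m_*\frac{\vp^2}{r^2}\lesssim\int_{B_1}m_*\big(|\na\vp|^2+\vp^2\big)\qquad\mbox{for all }\vp\in W^{1,2}_{loc}(B_1\setminus\{0\}).
\end{equation}
For $\rho>0$ we put
\[
 u^\rho(x,t):=u(\rho x,\rho^2t)+2\kappa\log\rho,\qquad m^\rho(x,t):=\rho^{2\kappa}m(\rho x,\rho^2t),\qquad H^\rho(p):=\rho^2H(p/\rho).
\]
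This rescaling fixes $(u_*,m_*)$ and maps solutions of $\cP_H=0$ to solutions of $\cP_{H^\rho}=0$.
Each $H^\rho$ satisfies (\ref{H}) and equals $H_\infty$ for $|p|\ge\rho$.

Let $Q_s:=B_s\times(-s^2,s^2)$, $Q:=Q_1$ and $\LL:=L^2(Q;\R^{d+2})$, with norm $\|\cdot\|$. We call $\{x=0\}$ the axis.
By $\cS$ we denote the set of smooth pairs $(u,m)$ on $\overline Q$ which satisfy
\[
 u\ge0,\qquad m>0\qquad\mbox{and}\qquad\cP_{H^\rho}(u,m)=0\ \mbox{ for some }\rho\in(0,\kappa].
\]
For such $\rho$ and $0<r<1$, (\ref{prof}) ensures that $H^\rho=H_\infty$ in the ball of radius $\kappa$ about $\na u_*(x)$.
We measure the deviation from the profile by
\[
 Z(u,m):=Z_M(u-u_*,m-m_*)\in\LL,\qquad M:=\tfrac12(m+m_*),
\]
where
\[
 Z_M(v,\mu):=\big(m_*^{\frac12}v,\ M^{\frac12}\na v,\ M^{\frac{\alpha-1}{2}}\mu\big).
\]
In this section $v$, $\mu$, $g$ and $Y$ are as in Lemma \ref{lem_id}, with Hamiltonian $H^\rho$ and $(\ou,\om)=(u_*,m_*)$. We write $Z=Z(u,m)$ and $D:=\{m>2m_*\}$.
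Since $M^{-\alpha/2}\lesssim r$, we have the pointwise bounds
\begin{equation}\label{pw}
 |\mu|\lesssim rM^{\frac12}|Z|,\qquad|Y|\lesssim M^{\frac12}|Z|\qquad\mbox{and}\qquad M^{1+\alpha}\one_D\lesssim|Z|^2.
\end{equation}
Halving the scale acts linearly on $Z$. Indeed, $Z(u^{1/2},m^{1/2})=\cD Z(u,m)$ with the bounded operator
\[
 \cD(Z_1,Z_2,Z_3)(x,t):=2^{-\kappa}\big(Z_1,\tfrac12Z_2,\tfrac12Z_3\big)\big(\tfrac x2,\tfrac t4\big).
\]
We first show that the lower bound in the definition of $\cS$ is regained after rescaling.

\begin{lem}\label{lem_low}
There is $c>0$ such that if $(u,m)$ is a smooth solution of $\cP_{H^\rho}=0$ on $\overline Q$ for some $\rho>0$, with $m>0$ and
$e^{-\inf_Qu}\iint_Q(u-u_*)^2\le c$, then $u^{1/2}\ge0$ in $Q$.
\end{lem}
\begin{proof}
Since $H^\rho(p)\le|p|^2$, we have $(-\partial_t-\Delta)e^{-u}\le0$. With $L:=2\kappa\log2$, the function $y:=(e^{-u}-e^{-L-1})_+$ is therefore
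a subsolution as well. By (\ref{prof}), it is positive only where $|u-u_*|>1$. The mean value inequality gives
\[
 \sup_{Q_{1/2}}y\lesssim\iint_Qy\le e^{-\inf_Qu}\iint_Q(u-u_*)^2.
\]
For small $c$ this implies $u\ge L$ in $Q_{1/2}$, which is the claim.
\end{proof}

The linearization of the system at the profile is
\begin{equation}\label{lin}
 -\vp_t-\Delta\vp=\alpha m_*^{\alpha-1}\nu-B\cdot\na\vp,\qquad\nu_t-\Delta\nu=\na\cdot(\nu B+m_*A\na\vp).
\end{equation}
Let $\cJ$ be the closed subspace of $\LL$ consisting of all $Z_{m_*}(\vp,\nu)$ for which (\ref{lin}) holds in the sense of distributions in $Q$ away from the axis.
Applying interior regularity for the two heat operators alternately, we see that such solutions are smooth away from the axis,
and that on compact subsets of this region all their derivatives are bounded by multiples of $\|Z_{m_*}(\vp,\nu)\|$.

\begin{lem}\label{lem_comp}
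If $Z_{m_*}(\vp,\nu)\in\cJ$ and $\zeta\in C_0^\infty(Q)$, then
\begin{multline}\label{linid}
 \iint\zeta\big(\alpha m_*^{\alpha-1}\nu^2+m_*A\na\vp\cdot\na\vp\big)\\
 =\iint\vp\nu(\zeta_t+\Delta\zeta)+2\iint\nu\na\vp\cdot\na\zeta-\iint\vp(\nu B+m_*A\na\vp)\cdot\na\zeta.
\end{multline}
Moreover, $\cD$ maps $\cJ$ compactly into itself.
\end{lem}
\begin{proof}
Let $\xi:=Z_{m_*}(\vp,\nu)$, and apply (\ref{id}) with $(1-\chi(x/s))\zeta$. The terms in which $\chi$ is differentiated are bounded by a multiple of
$\iint_{\{r<2s\}}(m_*r^{-2}\vp^2+|\xi|^2)$. By (\ref{hardy}) this tends to zero with $s$, which proves (\ref{linid}).

The inclusion $\cD\cJ\subset\cJ$ follows from scale invariance. Suppose that $\xi_j=Z_{m_*}(\vp_j,\nu_j)\rightharpoonup0$ in $\cJ$.
Then $\xi_j\to0$ locally uniformly away from the axis. Together with (\ref{hardy}), this shows that $m_*^{1/2}\vp_j$ and $r\xi_j$ tend to zero in $L^2_{loc}(Q)$.
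The integrands on the right of (\ref{linid}) are $O\big((m_*^{1/2}|\vp_j|+r|\xi_j|)|\xi_j|\big)$. Hence $\xi_j\to0$ in $L^2(Q_{1/2})$.
\end{proof}

In the nonlinear identity (\ref{id}), the term $vY$ contains the cubic expression $mv\na v$, which the energy does not control directly.
The next lemma supplies the missing information. Its testing procedure exploits the coercivity of $H$ as in \cite[Section 3]{CGPT}.

\begin{lem}\label{lem_up}
There is $k\ge4$ such that $\Gamma(x):=k(1+\log\frac1r)$ satisfies $\Gamma\ge u_*+1$ in $B_1$, and such that whenever $(u_j,m_j)\in\cS$ and
$\delta_j:=\|Z(u_j,m_j)\|\to0$, we have
\[
 \iint_{Q_{3/4}}(u_j-\Gamma-1)_+^{2q}=o(\delta_j^2).
\]
\end{lem}
\begin{proof}
Choose $k\ge4$ so large that $\Gamma\ge u_*+1$ and $k(d-3)r^{-2}\ge(2m_*)^\alpha$. We drop the index $j$. Since $-\Delta\Gamma=k(d-2)r^{-2}$ and
$H^\rho(\na u)\ge\frac1k|\na u|^2\ge\frac1{2k}|\na(u-\Gamma)|^2-kr^{-2}$, the function $w:=u-\Gamma$ satisfies
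\begin{equation}\label{w}
 -w_t-\Delta w+\frac1{2k}|\na w|^2\le f:=m^\alpha\one_D.
\end{equation}
It is negative near the axis. By (\ref{pw}), $\iint_Qf^q\lesssim\delta^2$. Where $w>0$ we have $v\ge w+1$, so that
\[
 \iint_Qw_++|\{w>0\}|\lesssim\delta^2.
\]
Testing $(-\partial_t-\Delta)w_+\le f$ with a cut-off function on time intervals $(t,1)$, we infer that
\[
 \sigma:=\sup_{|t|<7/8}\big|\{x\in B_{7/8}\ |\ w(x,t)>1\}\big|\lesssim\iint_Q(w_++f)\to0.
\]

Let $y:=(w-1)_+$. Take $\zeta(x,t)=\zeta_1(r)\zeta_2(t)$ with $\zeta_1$ nonincreasing, $0\le\zeta\le1$, $\zeta=1$ on $Q_{3/4}$, and support in
$B_{7/8}\times(-\frac78,\frac78)$. As $2q-1>1$, (\ref{w}) implies that with some $c>0$,
\[
 (-\partial_t-\Delta)y^{2q-1}+c|\na y^q|^2\le(2q-1)fy^{2q-2}
\]
in the sense of distributions. Testing with $\zeta^{4q}$ and using Young's inequality, we obtain
\begin{equation}\label{y1}
 \iint\zeta^{4q}|\na y^q|^2\lesssim\iint\zeta^{4q}fy^{2q-2}+\iint\zeta^{4q-2}y^{2q-1}\lesssim\iint\zeta^{4q}y^{2q}+\delta^2.
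\end{equation}
For $s\in[\frac34,\frac78]$ and $|t|<\frac78$, the function $y(\cdot,t)$ vanishes in $B_s$ outside a set of measure at most $\sigma$.
For small $\sigma$, the inequalities of H\"older and Sobolev--Poincar\'e therefore give $\int_{B_s}y^{2q}\lesssim\sigma^{2/d}\int_{B_s}|\na y^q|^2$.
Integrating over the level sets of $\zeta_1$ and in time, we find
\[
 \iint\zeta^{4q}y^{2q}\lesssim\sigma^{2/d}\iint\zeta^{4q}|\na y^q|^2.
\]
Since $\sigma\to0$, this and (\ref{y1}) prove the lemma.
\end{proof}

We can now show that normalized deviations converge strongly in the interior.

\begin{lem}\label{lem_conv}
Let $(u_j,m_j)\in\cS$, $Z_j:=Z(u_j,m_j)$ and $0<\delta_j:=\|Z_j\|\to0$. Then there is $\xi\in\cJ$ such that along a subsequence,
$Z_j/\delta_j\to\xi$ weakly in $\LL$ and strongly in $L^2(Q_{1/2})$.
\end{lem}
\begin{proof}
We pass to subsequences freely.

{\em Step 1: the limit equation.}
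Since $|m_j^{(1+\alpha)/2}-m_*^{(1+\alpha)/2}|\lesssim|Z_j|$, we have $M_j\to m_*$ in $L^{1+\alpha}(Q)$.
We may assume that $v_j$, $\na v_j$ and $\mu_j$ tend to zero a.e., and that $Z_j/\delta_j\rightharpoonup\xi$.
The factor $(m_*/M_j)^{1/2}$ is bounded and tends to $1$ a.e. Hence $\xi=Z_{m_*}(\vp,\nu)$ for some $(\vp,\nu)$.

We have $Y_j=\mu_jB+m_jA_j\na v_j$, where the averaged Hessians $A_j$ are bounded and converge to $A$ a.e. Thus $M_j^{-1/2}Y_j$ is obtained from $Z_j$
by multiplication with bounded, a.e.\ convergent matrices, and
\begin{equation}\label{Yconv}
 M_j^{-\frac12}Y_j/\delta_j\rightharpoonup m_*^{-\frac12}(\nu B+m_*A\na\vp)\qquad\mbox{in }L^2(Q).
\end{equation}
Similarly, $g_j=c_jM_j^{\alpha-1}\mu_j-B\cdot\na v_j+O(|\na v_j|^2)$ with $c_j\asymp1$ and $c_j\to\alpha$ a.e.
Away from the axis, $M_j^{1/2}$ and $M_j^{\pm(\alpha-1)/2}$ converge in $L^2_{loc}$.
Hence $\mu_j/\delta_j$, $Y_j/\delta_j$ and $g_j/\delta_j$ converge there, weakly in $L^1_{loc}$, to their counterparts in (\ref{lin}). This shows that $\xi\in\cJ$.

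{\em Step 2: $M_j^{1/2}v_j/\delta_j\to m_*^{1/2}\vp$ in $L^2(Q_{3/4})$.}
Locally away from the axis, $v_j/\delta_j$ is bounded in $L^2_tW^{1,2}_x$, and $\partial_tv_j/\delta_j=-(\Delta v_j+g_j)/\delta_j$ is bounded in $L^1_tW^{-d,2}_x$.
The Aubin--Lions lemma (\cite[Corollary 4]{JS}) gives strong convergence there, and (\ref{hardy}) controls a neighbourhood of the axis. Thus
\begin{equation}\label{vconv}
 m_*^{\frac12}v_j/\delta_j\to m_*^{\frac12}\vp\qquad\mbox{in }L^2(Q_{3/4}).
\end{equation}
Let $\widehat v_j:=\min\{|v_j|,\Gamma+1\}$. Since $u_j\ge0$ and $0\le u_*\le\Gamma$, we have $|v_j|\le\widehat v_j+(u_j-\Gamma-1)_+$.
Moreover $\widehat v_j^{\,2q}\le m_*v_j^2\cdot\widehat v_j^{\,2\kappa}/m_*$, where the last quotient is bounded and tends to zero a.e.
By (\ref{vconv}) and Lemma \ref{lem_up}, it follows that $\iint_{Q_{3/4}}|v_j|^{2q}=o(\delta_j^2)$. As $\frac1{1+\alpha}+\frac1q=1$, (\ref{pw}) yields
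\[
 \iint_{Q_{3/4}\cap D_j}M_jv_j^2\le\Big(\iint_{D_j}M_j^{1+\alpha}\Big)^{\frac1{1+\alpha}}\Big(\iint_{Q_{3/4}}|v_j|^{2q}\Big)^{\frac1q}=o(\delta_j^2).
\]
Outside $D_j$ we have $M_j\le\frac32m_*$, so that (\ref{vconv}) implies the claim.

{\em Step 3: $M_j^{-1/2}\mu_j/\delta_j\to m_*^{-1/2}\nu$ in $L^2(Q_{3/4})$.}
By the first bound in (\ref{pw}), it suffices to argue on a compact subset of $Q$ which avoids the axis. Let $\zeta\in C_0^\infty(Q)$ equal $1$ on this set
and vanish near the axis. Then
\[
 (\partial_t-\Delta)(\zeta\mu_j)=\na\cdot(\zeta Y_j-2\mu_j\na\zeta)+\big(\mu_j(\zeta_t+\Delta\zeta)-Y_j\cdot\na\zeta\big),
\]
and both brackets are $O(M_j^{1/2}|Z_j|)$. Their restrictions to the complement of $D_j$ are $O(\delta_j)$ in $L^2$.
With $s:=\frac{2(1+\alpha)}{2+\alpha}\in(1,2)$ we have $(M_j^{1/2}|Z_j|)^s\le M_j^{1+\alpha}+|Z_j|^2$, so their restrictions to $D_j$ are $O(\delta_j^{2/s})$ in $L^s$.

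On bounded time intervals, the heat kernel and its gradient belong to $L^p$ for $1\le p<\frac{d+2}{d+1}$. Convolution with an integrable kernel is locally compact in $L^2$.
The above splitting therefore gives $\zeta\mu_j=\mu_j'+\mu_j''$, where $\mu_j'/\delta_j$ converges in $L^2(Q)$, and where for some $s'\in(s,2]$,
\[
 \iint_Q|\mu_j''|^{s'}\lesssim\delta_j^{2s'/s}=o(\delta_j^2).
\]
In particular $\mu_j/\delta_j\to\nu$ in measure on our compact set. On this set $M_j\gtrsim1+|\mu_j|$, and hence
\[
 \frac{\mu_j^2}{M_j}\lesssim\min\{\mu_j^2,|\mu_j|\}\lesssim(\mu_j')^2+|\mu_j''|^{s'}.
\]
The claim follows from Vitali's theorem.

{\em Step 4: convergence of the energy.}
Let $0\le\zeta\in C_0^\infty(Q_{3/4})$ equal $1$ on $Q_{1/2}$. The identity (\ref{id}) for $(v_j,\mu_j)$ extends across the axis as in Lemma \ref{lem_comp},
since $u_j$ and $m_j$ are smooth and $d>2q$. We divide it by $\delta_j^2$ and write
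\[
 v\mu=M^{\frac12}v\cdot M^{-\frac12}\mu,\qquad\mu\na v=M^{-\frac12}\mu\cdot M^{\frac12}\na v,\qquad vY=M^{\frac12}v\cdot M^{-\frac12}Y.
\]
By Steps 2 and 3 and (\ref{Yconv}), each product has one strongly and one weakly convergent factor. The right-hand side thus tends to that of (\ref{linid}).

Let $Z_j'$ and $\xi'$ denote the last $d+1$ components of $Z_j$ and $\xi$. By (\ref{dens}), $\mu_jg_j+Y_j\cdot\na v_j=C_jZ_j'\cdot Z_j'$
with symmetric matrices $C_j\asymp I$ which converge a.e.\ to $C_\infty:={\rm diag}(A,\alpha)$. We have therefore shown that
\[
 \delta_j^{-2}\iint\zeta\,C_jZ_j'\cdot Z_j'\to\iint\zeta\,C_\infty\xi'\cdot\xi'.
\]
Together with weak convergence, this gives $\iint\zeta\,C_j(Z_j'/\delta_j-\xi')\cdot(Z_j'/\delta_j-\xi')\to0$. In view of (\ref{vconv}), the proof is complete.
\end{proof}

Let $\Pi$ be the orthogonal projection of $\LL$ onto $\cJ$. By Lemma \ref{lem_comp}, the operator $K:=\cD\Pi$ is compact.
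It is the derivative announced in the introduction.

\begin{lem}\label{lem_diff}
For each $\eps>0$ there is $\delta(\eps)>0$ such that if $(u,m)\in\cS$ and $\|Z(u,m)\|\le\delta(\eps)$, then $(u^{1/2},m^{1/2})\in\cS$ and
\[
 \big\|Z(u^{1/2},m^{1/2})-KZ(u,m)\big\|\le\eps\|Z(u,m)\|.
\]
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{lem_low}. If the second failed along a sequence with $\delta_j\to0$, then Lemma \ref{lem_conv} would give
$\cD Z_j/\delta_j\to\cD\xi$ along a subsequence. By compactness also $KZ_j/\delta_j\to K\xi=\cD\xi$, a contradiction.
\end{proof}

We fix $\Lambda\in(0,1)$ such that no complex eigenvalue of $K$ has modulus $\Lambda$, and let $X$ be the real spectral subspace belonging to the eigenvalues of
modulus larger than $\Lambda$. Then $X$ is finite-dimensional and $X=KX\subset\cJ$, so that $\cD$ is invertible on $X$. This allows us to extend its elements.

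\begin{lem}\label{lem_ent}
Each $\xi=Z_{m_*}(\vp,\nu)\in X$ extends, linearly in $\xi$, to a solution of (\ref{lin}) in $(\R^d\setminus\{0\})\times\R$ with $Z_{m_*}(\vp,\nu)\in L^2_{loc}(\R^{d+1})$.
There is $p_0>0$ such that for all $i,j\ge0$,
\begin{equation}\label{growth}
 |\partial_t^i\na^j\vp|+|\partial_t^i\na^j\nu|\le C_{ij}\|\xi\|\,r^{p_0-2i-j}\qquad\mbox{for }r\ge1\mbox{ and }|t|\le4.
\end{equation}
\end{lem}
\begin{proof}
Let $(\vp_k,\nu_k)$ correspond to $(\cD|_X)^{-k}\xi$. The functions $(\vp_k,4^{-\kappa k}\nu_k)(2^{-k}x,4^{-k}t)$ are mutually consistent extensions to $Q_{2^k}$.
For (\ref{growth}), choose $k$ with $4r\le2^k<8r$, and use interior estimates together with $\|(\cD|_X)^{-k}\xi\|\le C^k\|\xi\|$.
\end{proof}

\section{Approaching the profile from smooth data. Proof of Theorem \ref{theo1}}\label{sect5}
We write $T=8\rho^2$ and shift the time interval to $[-4\rho^2,4\rho^2]$. After rescaling, (\ref{0}) is posed on $\T_\rho\times[-4,4]$ with Hamiltonian $H^\rho$,
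where $\T_\rho:=\R^d/(\rho^{-1}\mathbb{Z})^d$. For $\xi\in X$, with extension $(\vp,\nu)$, and for $s>0$ we put
\[
 (\vp_s,\nu_s):=(1-\chi(x/s))\cdot(\vp,\nu).
\]
Our first task is to turn $(u_*+\vp,m_*+\nu)$ into a periodic approximate solution. Cutting off at large distances creates errors which are not small,
but the shortness of the time interval allows us to remove them to any order in $\rho$.
Below, $\ell:=d+\kappa+3$, and constants are independent of $\tau$, $s$, $\rho$, $\lambda$ and $\xi$ unless indicated.

\begin{lem}\label{lem_app}
There is $\ell_1>\kappa$ such that for each $\tau\in(0,1)$ one can find $s\in(0,\frac18)$ with the following property.
Let $\rho$ be sufficiently small, let $\delta:=\rho^{\ell_1}$, and let $\lambda>0$ be sufficiently small in dependence on $\rho$.
Then for each $\xi\in X$ with $\|\xi\|\le\delta$ we have $\|Z_{m_*}(\vp_s,\nu_s)-\xi\|\le\tau\delta$, and there is a pair $(\ou,\om)$ on $\T_\rho\times[-4,4]$ such that:

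i) $\ou$ is smooth, $\om$ is smooth away from the axis, $\om\gtrsim\rho^{2\kappa}$ and $\ou\ge2\kappa\log\rho-C$. In $Q_2$,
\[
 \ou=u_*+\vp_s+\chi(x/\lambda)\big(2\kappa\log\tfrac1\lambda-u_*\big)\qquad\mbox{and}\qquad\om=m_*+\nu_s\asymp m_*.
\]

ii) $\cP_{H^\rho}(\ou,\om)=(R_1,f_2+\na\cdot f_3+f_4)$ in the sense of distributions, where $|R_1|\lesssim\om^\alpha$, $|f_4|\le\delta\rho^\ell$,
the functions $f_2$ and $f_3$ vanish for $r\ge\frac14$, and
\begin{equation}\label{res}
 \iint\Big(\om^{1-\alpha}R_1^2+\frac{r^2f_2^2+|f_3|^2}{m_*}\Big)\lesssim\tau^2\delta^2.
\end{equation}

iii) The smooth functions $\ou(\cdot,4)$ and $\om_0:=\chi(x/\lambda)+(1-\chi(x/\lambda))\,\om(\cdot,-4)>0$ depend continuously on $\xi$ in $C^3(\T_\rho)$,
and $\int_{\T_\rho}\om_0=\rho^{2\kappa-d}$.
\end{lem}
\begin{proof}
{\em Step 1: choice of $s$.}
With $\omega:=1-\chi(x/s)$, the pair $(\vp_s,\nu_s)$ solves (\ref{lin}) up to the additional terms $f_1$ and $f_2+\na\cdot f_3$ on the right, where
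\begin{gather*}
 f_1=-2\na\omega\cdot\na\vp-\vp\Delta\omega+\vp B\cdot\na\omega,\qquad f_2=\nu\Delta\omega-\na\omega\cdot(\nu B+m_*A\na\vp),\\
 f_3=-2\nu\na\omega-m_*\vp A\na\omega.
\end{gather*}
These are supported in $\{s\le r\le2s\}$, where
\[
 m_*^{1-\alpha}f_1^2+\frac{r^2f_2^2+|f_3|^2}{m_*}\lesssim m_*\frac{\vp^2}{r^2}+|Z_{m_*}(\vp,\nu)|^2.
\]
The right-hand side is locally integrable by (\ref{hardy}), and it also dominates $|Z_{m_*}(\vp_s,\nu_s)-\xi|^2$. Since $\dim X<\infty$, we can fix $s$ so small
that for all $\xi\in X$, the integrals of both these expressions over $\{r\le2s,\ |t|\le4\}$ are at most $\tau^2\|\xi\|^2$.

{\em Step 2: periodic extension.}
We work in the original variables. Fix $r_0\in(0,\frac18)$ such that $|\na u_*|\ge2$ in $B_{2r_0}$ and $\int_{B_{3r_0}}m_*<\frac12$.
Choose $(u_\sharp,m_\sharp)$ smooth on $\T^d\setminus\{0\}$ and equal to $(u_*,m_*)$ in $B_{2r_0}$, with $m_\sharp>0$ and $\int m_\sharp=1$.
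Choose a smooth $b_0\ge0$ supported outside $B_{3r_0}$ with $\int b_0=1$, and $c_0>0$ with $m_\sharp-c_0b_0>0$. For $|c|\le c_0$ and $|t|\le4\rho^2$ let
\[
 \widehat w(x,t):=(u_\sharp,\ m_\sharp+cb_0)(x)+\chi(x/r_0)\cdot(\vp_s,\ \rho^{-2\kappa}\nu_s)\big(\tfrac x\rho,\tfrac t{\rho^2}\big).
\]
By (\ref{growth}), outside $B_{r_0/4}$ the last term and each of its derivatives are $O(\delta\rho^{-p_0-2\kappa})$.

After rescaling, $\widehat w$ equals $(u_*+\vp_s,m_*+\nu_s)$ in $B_{r_0/\rho}$. Its residual there is $(f_1,f_2+\na\cdot f_3)$ plus a quadratic remainder.
By (\ref{growth}) and homogeneity, for large $\ell_1$ this remainder is supported in $\{r\ge s\}$ and bounded by $C(s)\delta^2\rho^{-p_1}$,
with an exponent $p_1$ independent of $s$ and $\ell_1$. We fix $\ell_1>\kappa$ so large that for small $\rho$ the following hold:
the remainder is at most $\frac12\delta\rho^\ell$; in $B_{2r_0/\rho}$ we have $|\vp_s|\le1$, $|\na\vp_s|\le\frac12|\na u_*|$ and $|\nu_s|\le\rho\,m_*$; and $\delta\rho^{-p_0-2\kappa}\le\rho$.

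{\em Step 3: correction in time.}
Let $\chi_0:=\chi(2x/r_0)$, and fix an integer $\ell_2$ with $2\ell_2>\ell+\ell_1$. The operator $\cP_H$ is the sum of ${\rm diag}(-1,1)\partial_t$ and a purely spatial operator.
We can therefore determine $w_1(x),\dots,w_{\ell_2}(x)$ recursively in such a way that for
\[
 w:=\widehat w+\sum_{i=1}^{\ell_2}t^iw_i,
\]
the time derivatives of $\cP_H(w)-\chi_0\cP_H(\widehat w)$ of all orders less than $\ell_2$ vanish at $t=0$.
The $w_i$ vanish in $B_{r_0/2}$. They depend smoothly on $(\xi,c)$, and together with their derivatives in $x$ and $c$ they are bounded uniformly in $\rho$. Hence
\[
 \cP_H(w)=\chi_0\cP_H(\widehat w)+O(\rho^{2\ell_2}),
\]
with an error supported outside $B_{r_0/2}$. For small $\rho$, after rescaling this error is at most $\frac12\delta\rho^\ell$.

{\em Step 4: smoothing and normalization.}
Let $(\ou,\om)$ be the rescaling of $w$, with $\chi(x/\lambda)(2\kappa\log\frac1\lambda-u_*)$ added to the first component, where $2\lambda<s$. Then i) holds.
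The added term changes the residual only in $B_{2\lambda}$, where it contributes $O(r^{-2})$ to $R_1$ and $O(m_*/r)$ to $f_3$.
Its contribution to (\ref{res}) is $O(\lambda^{d-2q})$, and hence negligible for small $\lambda$.

The errors of size $\delta\rho^\ell$ from Steps 2 and 3 form $f_4$ and the rest of $R_1$. They contribute at most $C(s)\delta^2\rho^{2\ell-d-2}$ to (\ref{res}).
Since $|f_1|\le C(s)\delta$ and $\om^\alpha\gtrsim\rho^2$, also $|R_1|\lesssim\om^\alpha$. No measure appears on the axis, because $|\na m_*|+m_*|B|\lesssim r^{-2\kappa-1}$ and $d>2q$.
This proves ii).

Finally, $\rho^{d-2\kappa}\int\om_0=1+c+o(1)$ as $\rho\to0$, and the derivative of this quantity with respect to $c$ is $1+O(\rho^2)$.
It thus equals $1$ for exactly one $c\in[-c_0,c_0]$, which depends continuously on $\xi$. With this choice iii) holds.
\end{proof}

By monotonicity, any classical solution with these data stays close to the approximate one.

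\begin{lem}\label{lem_stab}
In the situation of Lemma \ref{lem_app}, let $(u,m)$ be a classical solution of $\cP_{H^\rho}=0$ on $\T_\rho\times[-4,4]$ with
$u(\cdot,4)=\ou(\cdot,4)$ and $m(\cdot,-4)=\om_0$. If $\rho$, and then $\lambda$, are sufficiently small, independently of $\xi$, then
\[
 (u,m)\in\cS\qquad\mbox{and}\qquad\|Z(u,m)-\xi\|\lesssim\tau\delta.
\]
\end{lem}
\begin{proof}
We use the notation of Lemma \ref{lem_id}, and let
\[
 \cE:=\int_{-4}^4\int_{\T_\rho}\big(\oM|\na v|^2+\oM^{\alpha-1}\mu^2\big),
\]
which is finite. The function $v$ is smooth and vanishes at $t=4$. Using it as a test function in the equation for $\mu$, we obtain from (\ref{dens}) that
\begin{equation}\label{E1}
 c\,\cE\le\int(v\mu)(\cdot,-4)+\iint\mu R_1-\iint vf_2+\iint\na v\cdot f_3-\iint vf_4.
\end{equation}
The maximum principle and Lemma \ref{lem_app} i) give
\begin{equation}\label{ulow}
 u\ge2\kappa\log\rho-C.
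\end{equation}
At $t=-4$ we have $\mu=\chi(x/\lambda)(1-m_*)\le0$. The first term in (\ref{E1}) is therefore at most $C\log\frac1{\rho\lambda}\int_{B_{2\lambda}}m_*$,
and this is at most $\tau^2\delta^2$ for small $\lambda$.

For the second term we claim that for each $\eps>0$,
\[
 |\mu R_1|\le\eps\,\oM^{\alpha-1}\mu^2+C(\eps)\,\om^{1-\alpha}R_1^2.
\]
Where $\oM/\om$ is large in dependence on $\eps$, this follows from $|\mu|\asymp\oM$ and $|R_1|\lesssim\om^\alpha$. Elsewhere it is Young's inequality.

To estimate $v$ itself, fix $b\in C_0^\infty(B_1\setminus\overline{B_{1/2}})$ with $\int b=1$, and let $\langle v\rangle(t):=\int bv(\cdot,t)$.
On the support of $b$ we have $\om\asymp1$ and $|\na\ou|\lesssim1$. Hence $|g|\lesssim e^{1/2}+e$ there, where $e$ is the integrand of $\cE$.
Testing the equation for $v$ with $b$ and integrating back from $t=4$, we find
\begin{equation}\label{mean}
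 \sup_t|\langle v\rangle|\lesssim\cE^{\frac12}+\cE+\tau\delta=:\mathcal{F}.
\end{equation}
The inequalities of Hardy and Poincar\'e, along with $\om\gtrsim\rho^{2\kappa}$, now yield
\begin{equation}\label{vL2}
 \iint_{Q_2}m_*\frac{v^2}{r^2}\lesssim\mathcal{F}^2\qquad\mbox{and}\qquad\int_{-4}^4\int_{\T_\rho}|v|\lesssim\rho^{-d-1-\kappa}\mathcal{F}.
\end{equation}
By (\ref{res}) and the choice of $\ell$, the last three terms in (\ref{E1}) are thus $O(\tau\delta\mathcal{F})$.
Altogether $\cE\lesssim\tau\delta(\cE^{1/2}+\cE+\tau\delta)$. For small $\rho$ it follows that
\begin{equation}\label{E2}
 \cE\lesssim\tau^2\delta^2\qquad\mbox{and}\qquad\mathcal{F}\lesssim\tau\delta.
\end{equation}

In particular $\iint_{Q_2}(u-u_*)^2\lesssim\delta^2$ for small $\lambda$. Since $\delta^2\rho^{-2\kappa}\to0$, (\ref{ulow}) allows us to apply Lemma \ref{lem_low}
to the rescaling of $(u,m)$ by the factor $2$. This gives $u\ge0$ in $Q$, and hence $(u,m)\in\cS$.

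Finally, in $Q$ we have $M=\frac12(m+m_*)\asymp\oM$ and
\[
 Z(u,m)=Z_M(v,\mu)+Z_M(\vp_s,\nu_s)+Z_M\big(\chi(x/\lambda)(2\kappa\log\tfrac1\lambda-u_*),0\big).
\]
The first term is $O(\tau\delta)$ by (\ref{vL2}) and (\ref{E2}). By (\ref{E2}), also $M\to m_*$ in $L^{1+\alpha}(Q)$ as $\rho\to0$, uniformly in $\xi$.
The functions $\na\vp_s$ and $\nu_s$ are bounded by $C(s)\delta$ and vanish for $r<s$. Therefore the second term equals $Z_{m_*}(\vp_s,\nu_s)+o(\delta)$,
and so it differs from $\xi$ by $O(\tau\delta)$. The squared norm of the third term is at most a multiple of
\[
 \int_{B_{2\lambda}}m_*(1+|\log r|)^2+\|M\|_{L^{1+\alpha}(Q)}\|r^{-2}\|_{L^q(B_{2\lambda})},
\]
which tends to zero with $\lambda$.
\end{proof}

It remains to select the right element of this finite-dimensional family of data.

\begin{proof}[Proof of Theorem \ref{theo1}]
First let $d=2n$ and $H$ be as in Section \ref{sect4}. Let $\eps_0$ be the number which Lemma \ref{lem_abs} associates with $K$ and $\Lambda$.
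Fix $\tau$ so small that the bound in Lemma \ref{lem_stab} is at most $\eps_0\delta$. Let $\rho$ be any number small enough for Lemmata \ref{lem_app} and \ref{lem_stab}
and such that $2\delta\le\delta(\eps_0)$ in Lemma \ref{lem_diff}, and choose $\lambda$ accordingly. This covers all $T=8\rho^2$ in some interval $(0,T_0)$.

Scaled back to $\T^d$, the functions in Lemma \ref{lem_app} iii) satisfy (\ref{data}). Suppose that for every $\xi\in X$ with $\|\xi\|\le\delta$ the corresponding
problem (\ref{0}) had a classical solution $(u_\xi,m_\xi)$, and put
\[
 z_k(\xi):=Z\big(u_\xi^{2^{-k}\rho},\,m_\xi^{2^{-k}\rho}\big),\qquad k\ge0.
\]
By Lemma \ref{lem_open} and dominated convergence, each $z_k$ is continuous. Lemma \ref{lem_stab} shows that $\|z_0(\xi)-\xi\|\le\eps_0\delta$
and $(u_\xi^\rho,m_\xi^\rho)\in\cS$. By induction, Lemma \ref{lem_diff} gives
\[
 \|z_{k+1}(\xi)-Kz_k(\xi)\|\le\eps_0\|z_k(\xi)\|\qquad\mbox{whenever }\|z_i(\xi)\|\le2\delta\mbox{ for all }i\le k.
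\]
Lemma \ref{lem_abs} therefore provides $\xi$ such that $z_k(\xi)\to0$ in $\LL$.

On the other hand $m_\xi$ is bounded, so that $m_\xi^{2^{-k}\rho}\to0$ uniformly. The last component of $z_k(\xi)$ thus converges pointwise to
$-2^{(1-\alpha)/2}m_*^{(1+\alpha)/2}\ne0$. This contradiction proves the theorem for all large even $d$.

For $d=2n+1$, we define $H$ by (\ref{Hinf}) and (\ref{Hdef}) with $p=(p',p'',p_d)$, and we use the above data, extended as functions independent of $x_d$.
By uniqueness, a classical solution would be independent of $x_d$. It would then solve the problem in dimension $2n$, which is impossible.
\end{proof}

\section{Unboundedness of the density. Proof of Theorem \ref{theo2}}
We only need to observe that a bound for the density would preserve classical solvability in the limit.

\begin{proof}[Proof of Theorem \ref{theo2}]
For $s=0$, the pair $(T-t,1)$ is a classical solution, while for $s=1$ there is none. By Lemma \ref{lem_open}, there is a smallest $s_\star\in(0,1]$
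for which no classical solution exists.

Suppose that $m_{s_j}$ were uniformly bounded along some sequence $s_j\nearrow s_\star$. We use \cite[Theorem 1.1]{CG}: for a convex Hamiltonian
of quadratic growth which does not depend on $x$, and for $p>\frac{d+2}{2}$, bounds for the right-hand side in $L^p$ and for the datum in $W^{2-2/p,p}$ imply
a bound in $W^{2,1}_p$ for the solution of the viscous Hamilton--Jacobi equation. Taking $p>d+2$, we obtain a uniform H\"older bound for $\na u_{s_j}$.

The drifts $DH(\na u_{s_j})$ are then bounded, so that $m_{s_j}$ is uniformly H\"older continuous (\cite[Chapter III]{LSU}).
Schauder estimates (\cite[Chapter IV]{LSU}) bound first $u_{s_j}$ and then $m_{s_j}$ in $C^{2+\theta,1+\theta/2}(\T^d\times[0,T])$ for some $\theta>0$.
A subsequence converges to a classical solution for $s=s_\star$, a contradiction.
\end{proof}

\section{Appendix}
We finally prove the selection principle used in Section \ref{sect5}. It is a version of the Lyapunov--Perron construction in which
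Brouwer's theorem replaces the contraction principle, so that no Lipschitz estimate is required.

\begin{lem}\label{lem_abs}
Let $K$ be a compact operator on a real Hilbert space $\LL$, and let $\Lambda\in(0,1)$ differ from the moduli of its complex eigenvalues.
Let $X$ be the real spectral subspace belonging to the eigenvalues of modulus larger than $\Lambda$. Then there is $\eps_0>0$ with the following property.
Let $\delta>0$ and $X_\delta:=\{\xi\in X\ |\ \|\xi\|\le\delta\}$. Suppose that $z_k:X_\delta\to\LL$, $k\ge0$, are continuous, that $\|z_0(\xi)-\xi\|\le\eps_0\delta$, and that
\[
 \|z_{k+1}(\xi)-Kz_k(\xi)\|\le\eps_0\|z_k(\xi)\|\qquad\mbox{whenever }\|z_i(\xi)\|\le2\delta\mbox{ for all }i\le k.
\]
Then there exists $\xi\in X_\delta$ such that $\|z_k(\xi)\|\le\delta\Lambda^k$ for all $k\ge0$.
\end{lem}
\begin{proof}
Let $P$ be the spectral projection onto $X$. There are $\Lambda_-<\Lambda<\Lambda_+$ such that
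\[
 \|K^k(I-P)\|\lesssim\Lambda_-^k\qquad\mbox{and}\qquad\|K^{-k}P\|\lesssim\Lambda_+^{-k}\qquad\mbox{for }k\ge0,
\]
where the inverse is taken on $X$. Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, with $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ on $[2,\infty)$, and set
\[
 r_k(\xi):=\prod_{i\le k}\vartheta\Big(\frac{\|z_i(\xi)\|}{\delta\Lambda^i}\Big)\cdot\big(z_{k+1}(\xi)-Kz_k(\xi)\big).
\]
Then $r_k$ is continuous and $\|r_k\|\le2\eps_0\delta\Lambda^k$. The map
\[
 \xi\mapsto P(\xi-z_0(\xi))-\sum_{i\ge0}K^{-i-1}Pr_i(\xi)
\]
is therefore continuous, and its values have norm at most $C\eps_0\delta$. For small $\eps_0$, Brouwer's theorem yields a fixed point $\xi\in X_\delta$.
At this point $Pz_0=-\sum_{i\ge0}K^{-i-1}Pr_i$.

Let $k\ge0$, and assume that $\|z_i\|\le\delta\Lambda^i$ for all $i<k$. Then $z_{i+1}=Kz_i+r_i$ for these $i$, and hence
\[
 z_k=K^k(I-P)(z_0-\xi)+\sum_{i<k}K^{k-1-i}(I-P)r_i-\sum_{i\ge k}K^{k-1-i}Pr_i.
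\]
Thus $\|z_k\|\le C\eps_0\delta\Lambda^k$, with $C$ depending only on $K$ and $\Lambda$. If $C\eps_0\le1$, the claim follows by induction.
\end{proof}

\end{document}
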